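\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\Hm}{\mathcal H_\mu}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A generalized Hilbert operator: an elementary proof]
{A generalized Hilbert operator acting on the Bloch space and $BMOA$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of a positive Borel measure $\mu$ on $[0,1)$ form a Hankel
matrix $\Hm$, which acts on analytic functions in the unit disc through
their Taylor coefficients. By a theorem of Girela and Merch\'an, the
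associated integral operator is bounded from the Bloch space into $BMOA$, or
from $BMOA$ into itself, exactly when $\log\frac{2}{1-t}\,d\mu(t)$ is a
Carleson measure, and it then agrees with $\Hm$. We prove this directly from
the definitions of the norms. The point is that $g(z)-g(\bar z)$ is bounded
for every $g$ in the range of the operator. The proof uses no duality,
embedding or multiplier theorem. The same estimate also applies to the $Q_s$
spaces and the analytic Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc and let $\mu$ be a finite positive Borel
measure on $[0,1)$, with moments $\mu_n=\int_{[0,1)}t^n\,d\mu(t)$. To a
function $f(z)=\sum_{k\ge0}a_kz^k$ analytic in $\D$ one associates
\[
\Hm(f)(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\mu_{n+k}a_k\Big)z^n,
\qquad
I_\mu(f)(z)=\int_{[0,1)}\frac{f(t)}{1-tz}\,d\mu(t),
\]
provided that these expressions converge and are analytic in $\D$. Lebesgue
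measure gives the classical Hilbert operator. The action of $\Hm$ on Hardy
spaces was studied by Widom \cite{Wi}, by Galanopoulos and Pel\'aez
\cite{GP}, and by Chatzifountas, Girela and Pel\'aez \cite{CGP}.

Their results are expressed through Carleson measures. For a positive Borel
measure $\lambda$ on $[0,1)$, the usual condition on Carleson squares takes
a simple form: $\lambda$ is a \emph{Carleson measure} if
\[
N(\lambda)=\sup_{0\le r<1}\frac{\lambda([r,1))}{1-r}<\infty .
\]
It is a \emph{vanishing Carleson measure} if, in addition, this quotient
tends to $0$ as $r\to1$.

Put $\varphi_a(z)=(a-z)/(1-\bar az)$ for $a\in\D$. The \emph{Bloch space}
$\B$ and the space $BMOA$ are the spaces of analytic functions in $\D$
defined by the norms
\begin{align*}
\|f\|_{\B}&=|f(0)|+\sup_{a\in\D}\,(1-|a|^2)|f'(a)|,\\
\|f\|_{BMOA}&=|f(0)|+\|f\|_\star,\qquad
\|f\|_\star=\sup_{a\in\D}\|f\circ\varphi_a-f(a)\|_{H^2},
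\end{align*}
where $\|\sum b_nz^n\|_{H^2}^2=\sum|b_n|^2$. These are the norms used in
\cite{GM1}. Since the coefficient of $z$ in $f\circ\varphi_a$ has modulus
$(1-|a|^2)|f'(a)|$, we have
\begin{equation}\label{incl}
\|f\|_{\B}\le\|f\|_{BMOA}.
\end{equation}
Throughout the paper we write
\[
F(z)=\log\frac{2}{1-z},\qquad d\nu(t)=F(t)\,d\mu(t).
\]
Integrating $f'$ along a radius, and noting that $F\ge\log2>\frac12$ on
$[0,1)$, we get the familiar growth estimate
\begin{equation}\label{growth}
|f(z)|\le2\|f\|_{\B}\,F(|z|),\qquad z\in\D .
\end{equation}

Girela and Merch\'an \cite[Theorems 2.2--2.4]{GM1} showed that $I_\mu$ is
bounded from $\B$ into $BMOA$, or on $BMOA$, if and only if $\nu$ is a
Carleson measure, and that in this case $\Hm=I_\mu$ on $\B$. Their proof of
the equivalence uses Fefferman's duality theorem, Carleson's embedding
theorem and a majorization result for $H^1$ from \cite{CGP}. For the identity
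$\Hm=I_\mu$ they estimate the moments by means of regular weights and apply
the multiplier theorem of Anderson and Shields \cite{AS}.

The shortest earlier proof that we know of is a later one by the same
authors \cite[Section 3]{GM2}, which passes through the mean Lipschitz space
$\Lambda^2_{1/2}$. For $BMOA$ it needs the description of Carleson measures
by their moments \cite{CGP}, the embedding $\Lambda^2_{1/2}\subset BMOA$ (see
\cite{BSS}), and the theorem of Hwang and Lappan \cite{HL} on Bloch functions
with decreasing coefficients. The identity $\Hm=I_\mu$ is quoted there from
\cite{GM1}. Extensions to further spaces were given by Merch\'an \cite{M} and
by Jevti\'c and Karapetrovi\'c \cite{JK}.

Our purpose is to prove the whole theorem with calculus, Parseval's identity
and Fubini's theorem. The argument rests on the fact that the kernel
\begin{equation}\label{kernel}
k_z(t)=\frac{t}{|1-tz|^2},\qquad 0\le t<1,
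\end{equation}
is increasing in $t$ for every $z\in\D$, real or not. When $k_z$ is
integrated against a Carleson measure, that measure may therefore be replaced
by a multiple of $dt$. This bounds $I_\mu(f)(z)-I_\mu(f)(\bar z)$, and
membership in $BMOA$ follows by orthogonality. The same kernel, with $z$
real, gives the converse.

The ingredients have a history. Using a bounded imaginary part as the symbol
of a Hankel matrix goes back to Toeplitz's proof of Hilbert's inequality (see
\cite[Chapter IX]{HLP}). Adamo, Neeb and Schober \cite{ANS} obtain in this
way a bounded symbol for every positive Hankel operator on the Hardy space of
a half-plane. Inequality \eqref{hardy} below is a form of Hardy's lemma on
monotone functions, and Lemma~\ref{reflect} is a case of the classical fact
that the analytic part of a bounded harmonic function lies in $BMOA$. The
use of \eqref{growth}, and of $F$ as a test function, is taken from
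\cite{GM1}.

Section~\ref{sec2} contains the complete proof. Section~\ref{sec3}, which is
not needed for it, recovers by the same method two results of \cite{GM1,GM2}
on other conformally invariant spaces. We write $A\lesssim B$ when $A\le CB$
with $C$ depending only on $\mu$ and on the exponents involved. Logarithms
and arguments take their principal values.

\section{The operator $\Hm$ from the Bloch space into $BMOA$}\label{sec2}

If $\nu$ is finite, then \eqref{growth} shows that every $f\in\B$ is
$\mu$-integrable. Hence $I_\mu(f)$ is analytic in $\D$ and may be
differentiated under the integral sign. The following two statements make up
the theorem of Girela and Merch\'an.

\begin{theorem}\label{main}
Let $\mu$ be a positive Borel measure on $[0,1)$ for which the measure
$d\nu(t)=\log\frac{2}{1-t}\,d\mu(t)$ is finite. The following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is a Carleson measure.
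\item[(ii)] $I_\mu:\B\to BMOA$ is bounded.
\item[(iii)] $I_\mu:BMOA\to BMOA$ is bounded.
\end{itemize}
\end{theorem}

\begin{theorem}\label{equal}
If $\nu$ is a Carleson measure, then for every $f\in\B$ the series defining
$\Hm(f)$ converges absolutely in $\D$, and $\Hm(f)=I_\mu(f)$. In particular,
$\Hm:\B\to BMOA$ is bounded.
\end{theorem}

The proofs use two lemmas.

\begin{lemma}\label{compare}
Let $\lambda$ be a Carleson measure on $[0,1)$. If $h:[0,1)\to[0,\infty)$ is
continuous and increasing, then
\begin{equation}\label{hardy}
\int_{[0,1)}h\,d\lambda\le N(\lambda)\int_0^1h(t)\,dt .
\end{equation}
For each $z\in\D$ the kernel $k_z$ in \eqref{kernel} is such a function, and
\begin{equation}\label{angle}
|\Im z|\int_{[0,1)}k_z\,d\lambda\le N(\lambda)\,|\arg(1-z)|
\le\frac\pi2N(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ the set $\{h\ge s\}$ is empty or an interval $[r,1)$, so its
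$\lambda$-measure is at most $N(\lambda)$ times its length. Integration in
$s$ gives \eqref{hardy}.

The function $1/k_z(t)=t^{-1}-2\Re z+t|z|^2$ has derivative $|z|^2-t^{-2}<0$
on $(0,1)$, so $k_z$ is increasing. Now \eqref{angle} follows from
\eqref{hardy}, because
\[
|\Im z|\int_0^1k_z(t)\,dt\le\Big|\int_0^1\frac{\Im z}{|1-tz|^2}\,dt\Big|
=\Big|\Im\int_0^1\frac{z\,dt}{1-tz}\Big|=|\arg(1-z)|.\qedhere
\]
\end{proof}

\begin{lemma}\label{reflect}
If $g$ is analytic in $\D$ and $|g(z)-g(\bar z)|\le M$ for all $z\in\D$, then
$\|g\|_\star\le M$.
\end{lemma}

\begin{proof}
Fix $a\in\D$ and write $g\circ\varphi_a-g(a)=\sum_{n\ge1}b_nz^n$. The
function $g(\overline{\varphi_a(z)})$ is analytic in $\bar z$, so for
suitable $c_n$
\[
g(\varphi_a(z))-g\big(\overline{\varphi_a(z)}\big)
=\sum_{n\ge1}b_nz^n+\sum_{n\ge0}c_n\bar z^{\,n}.
\]
The left side has modulus at most $M$. Parseval's identity on $|z|=r$ gives
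$\sum_{n\ge1}|b_n|^2r^{2n}\le M^2$, and we let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). Let $f\in\B$ and $g=I_\mu(f)$. Since
\[
\frac1{1-tz}-\frac1{1-t\bar z}=2i\,(\Im z)\,k_z(t),
\]
the estimates \eqref{growth} and \eqref{angle} give
\[
|g(z)-g(\bar z)|\le4\|f\|_{\B}\,|\Im z|\int_{[0,1)}k_z\,d\nu
\le2\pi N(\nu)\|f\|_{\B}.
\]
Also $|g(0)|\le2\|f\|_{\B}\,\nu([0,1))\le2N(\nu)\|f\|_{\B}$. By
Lemma~\ref{reflect},
\begin{equation}\label{upper}
\|I_\mu(f)\|_{BMOA}\le2(1+\pi)N(\nu)\|f\|_{\B}.
\end{equation}

(ii) $\Rightarrow$ (iii). This follows from \eqref{incl}.

(iii) $\Rightarrow$ (i). We have $|F(z)-F(\bar z)|=2|\arg(1-z)|\le\pi$, so
$F\in BMOA$ by Lemma~\ref{reflect}. Hence $G=I_\mu(F)$ lies in
$BMOA\subset\B$. For $0\le r<1$, since $k_r$ is increasing,
\[
G'(r)=\int_{[0,1)}k_r\,d\nu\ge k_r(r)\,\nu([r,1))
=\frac{r\,\nu([r,1))}{(1-r^2)^2}.
\]
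As $\nu([r,1))\le G(0)$, we conclude that
\begin{equation}\label{lower}
\begin{split}
\frac{\nu([r,1))}{1-r}&=\nu([r,1))+\frac{r\,\nu([r,1))}{1-r}\\
&\le G(0)+2(1-r^2)G'(r)\le2\|I_\mu(F)\|_{\B}.
\end{split}
\end{equation}
Thus $\nu$ is a Carleson measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Let $f(z)=\sum_{k\ge0}a_kz^k\in\B$ and $0\le t<1$. We apply the
Cauchy--Schwarz inequality, and then Parseval's identity and \eqref{growth}
on the circle $|z|=\sqrt t$. Since
$F(\sqrt t)=F(t)+\log(1+\sqrt t)\le2F(t)$, this gives
\[
\sum_{k\ge0}|a_k|t^k
\le\frac{1}{\sqrt{1-t}}\Big(\sum_{k\ge0}|a_k|^2t^k\Big)^{1/2}
\le\frac{4\|f\|_{\B}\,F(t)}{\sqrt{1-t}} .
\]
By \eqref{hardy} with $h(t)=(1-t)^{-1/2}$, for $z\in\D$ we obtain
\[
\int_{[0,1)}\sum_{n,k\ge0}|a_kt^{n+k}z^n|\,d\mu(t)
\le\frac{4\|f\|_{\B}}{1-|z|}\int_{[0,1)}\frac{d\nu(t)}{\sqrt{1-t}}
\le\frac{8N(\nu)\|f\|_{\B}}{1-|z|}.
\]
So Fubini's theorem applies to $a_kt^{n+k}z^n$. Integrating first gives
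$\Hm(f)(z)$, and summing first gives $I_\mu(f)(z)$. The last assertion now
follows from \eqref{upper}.
\end{proof}

The compactness result \cite[Theorem 2.8]{GM1} is a direct consequence of
\eqref{upper}.

\begin{corollary}
If $\nu$ is a vanishing Carleson measure, then $\Hm=I_\mu$ is compact from
$\B$ into $BMOA$, and hence on $BMOA$.
\end{corollary}

\begin{proof}
For $0<r<1$ let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $[0,r)$
and $[r,1)$. The operator $I_{\mu'}:\B\to BMOA$ is the sum of the operators
$f\mapsto\big(\int t^nf\,d\mu'\big)z^n$, $n\ge0$. These have rank at most
one, and their norms are $O(r^n)$ because $\|z^n\|_{BMOA}\le2$. So $I_{\mu'}$
is compact. By \eqref{upper} applied to $\mu''$,
\[
\|I_\mu-I_{\mu'}\|\le2(1+\pi)\sup_{r\le s<1}\frac{\nu([s,1))}{1-s}
\longrightarrow0\qquad(r\to1).\qedhere
\]
\end{proof}

\section{The operator $\Hm$ on $Q_s$ spaces and on Besov spaces}\label{sec3}

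Let $dA$ be normalized area measure on $\D$. For $0<s<\infty$ and
$1<p<\infty$, the space $Q_s$ and the Besov space $B^p$ are the spaces of
analytic functions defined by the norms
\begin{align*}
\|f\|_{Q_s}&=|f(0)|+\sup_{a\in\D}\Big(\int_\D|f'(z)|^2
\Big(\log\frac1{|\varphi_a(z)|}\Big)^s\,dA(z)\Big)^{1/2},\\
\|f\|_{B^p}&=|f(0)|+\Big(\int_\D|f'(z)|^p(1-|z|^2)^{p-2}\,dA(z)\Big)^{1/p}.
\end{align*}
We use the following standard facts; see \cite{X} for the first and
\cite{HW,Z} for the second.

\begin{other}\label{facts}
{\rm(i)} For $0<s<\infty$, the space $Q_s$ contains $F$ and is continuously
contained in $\B$.

{\rm(ii)} For $1<p<\infty$ we have $B^p\subset\B$, and
$|f(z)|\le C_p\|f\|_{B^p}F(|z|)^{1-1/p}$ for all $f\in B^p$ and $z\in\D$.
\end{other}

The next theorem is due to Girela and Merch\'an \cite[Section 3]{GM2}. Since
$Q_1=BMOA$, its case $s_2=1$ is \cite[Theorem 3.2]{GM1}.

\begin{theorem}\label{Qs}
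Suppose that $\nu$ is finite and $0<s_1,s_2<\infty$. Then
$I_\mu:Q_{s_1}\to Q_{s_2}$ is bounded if and only if $\nu$ is a Carleson
measure.
\end{theorem}

The following one is \cite[Theorem 3.8]{GM1}, where it is proved by
decomposing the Besov norm into dyadic blocks and using smooth coefficient
multipliers.

\begin{theorem}\label{Besov}
Let $1<p<\infty$ and $\gamma>1$. If
$\mu([r,1))\lesssim(1-r)F(r)^{-\gamma}$ for $0\le r<1$, then $\Hm$ is bounded
on $B^p$.
\end{theorem}

Both follow from a restatement of \eqref{angle}. We have
\[
|\Im z|=|1-z|\sin|\arg(1-z)|\ge\tfrac2\pi\,|1-z|\,|\arg(1-z)|.
\]
Therefore every Carleson measure $\lambda$ on $[0,1)$ satisfies
\begin{equation}\label{point}
\int_{[0,1)}k_z\,d\lambda\le\frac{\pi N(\lambda)}{2|1-z|},\qquad z\in\D,
\end{equation}
first for non-real $z$ and then, by continuity, for all $z$.

\begin{proof}[Proof of Theorem \ref{Qs}]
If $\nu$ is a Carleson measure and $f\in\B$, then \eqref{growth} and
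\eqref{point} give $|I_\mu(f)(0)|\le2N(\nu)\|f\|_{\B}$ and
\begin{equation}\label{deriv}
|I_\mu(f)'(z)|\le\int_{[0,1)}k_z\,|f|\,d\mu
\le\pi N(\nu)\|f\|_{\B}\,|F'(z)| .
\end{equation}
By Theorem~\ref{facts}\,(i), it follows that
$\|I_\mu(f)\|_{Q_{s_2}}\lesssim\|f\|_{\B}\lesssim\|f\|_{Q_{s_1}}$.
Conversely, if $I_\mu$ maps $Q_{s_1}$ into $Q_{s_2}$, then $I_\mu(F)\in\B$,
and \eqref{lower} shows that $\nu$ is a Carleson measure.
\end{proof}

For Lebesgue measure and bounded $f$, an estimate of the form \eqref{deriv}
was obtained by Bellavita and Stylogiannis \cite{BS}, by changing the path
of integration.

\begin{proof}[Proof of Theorem \ref{Besov}]
Put $d\lambda=F^\gamma d\mu$. Given $0\le r<1$, let $r_j=1-2^{-j}(1-r)$. Then
$F(r_{j+1})=F(r_j)+\log2\le2F(r_j)$, so
\[
\lambda([r,1))\le2^\gamma\sum_{j\ge0}F(r_j)^\gamma\mu([r_j,1))\lesssim1-r .
\]
Thus $\lambda$ is a Carleson measure. So is $\nu$, because
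$F\lesssim F^\gamma$ on $[0,1)$. By Theorem~\ref{equal}, $\Hm=I_\mu$ on
$B^p$.

Let $\|f\|_{B^p}\le1$, $g=I_\mu(f)$ and $\beta=\gamma-1+\frac1p$, so that
$\beta p>1$. Theorem~\ref{facts}\,(ii) gives $|g(0)|\lesssim1$ and
\[
|g'(z)|\lesssim\int_{[0,1)}k_z\,F^{-\beta}\,d\lambda .
\]
The sets $E_j=\{z\in\D:2^{1-j}\le|1-z|<2^{2-j}\}$, $j\ge1$, cover $\D$. For
$z\in E_j$ we split the integral at $t=1-2^{-j/4}$. To the left of this point
$k_z(t)\le(1-t)^{-2}\le2^{j/2}$ and $F(t)\ge\log2$. To the right
$F(t)\ge\frac j4\log2$, and we use \eqref{point}. Hence
\[
|g'(z)|\lesssim2^{j/2}+2^jj^{-\beta}\lesssim2^jj^{-\beta},\qquad z\in E_j .
\]
On $E_j$ both $1-|z|$ and $|\arg z|$ are $O(2^{-j})$. Since $p>1$, polar
coordinates give $\int_{E_j}(1-|z|^2)^{p-2}\,dA(z)\lesssim2^{-jp}$. Therefore
\[
\int_\D|g'(z)|^p(1-|z|^2)^{p-2}\,dA(z)\lesssim\sum_{j\ge1}j^{-\beta p}<\infty,
\]
with a bound independent of $f$.
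\end{proof}

\begin{thebibliography}{99}

\bibitem{ANS} M. S. Adamo, K.-H. Neeb and J. Schober,
\emph{Reflection positivity and Hankel operators---the multiplicity free
case}, arXiv:2105.08522.

\bibitem{AS} J. M. Anderson and A. L. Shields,
\emph{Coefficient multipliers of Bloch functions},
Trans. Amer. Math. Soc. \textbf{224} (1976), 255--265.

\bibitem{BS} C. Bellavita and G. Stylogiannis,
\emph{Hilbert matrix operator acting between conformally invariant spaces},
arXiv:2408.01060.

\bibitem{BSS} P. S. Bourdon, J. H. Shapiro and W. T. Sledd,
\emph{Fourier series, mean Lipschitz spaces, and bounded mean oscillation},
in: Analysis at Urbana I, London Math. Soc. Lecture Note Ser. \textbf{137},
Cambridge Univ. Press, 1989, 81--110.

\bibitem{CGP} Ch. Chatzifountas, D. Girela and J. \'A. Pel\'aez,
\emph{A generalized Hilbert matrix acting on Hardy spaces},
J. Math. Anal. Appl. \textbf{413} (2014), 154--168.

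\bibitem{GP} P. Galanopoulos and J. \'A. Pel\'aez,
\emph{A Hankel matrix acting on Hardy and Bergman spaces},
Studia Math. \textbf{200} (2010), 201--220.

\bibitem{GM1} D. Girela and N. Merch\'an,
\emph{A generalized Hilbert operator acting on conformally invariant spaces},
Banach J. Math. Anal. \textbf{12} (2018), 374--398; arXiv:1612.08304.

\bibitem{GM2} D. Girela and N. Merch\'an,
\emph{A Hankel matrix acting on spaces of analytic functions},
Integral Equations Operator Theory \textbf{89} (2017), 581--594;
arXiv:1706.04079.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge Univ. Press, 1952.

\bibitem{HW} F. Holland and D. Walsh,
\emph{Growth estimates for functions in the Besov spaces $A_p$},
Proc. Roy. Irish Acad. Sect. A \textbf{88} (1988), 1--18.

\bibitem{HL} J. S. Hwang and P. Lappan,
\emph{Coefficients of Bloch functions and normal functions},
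Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 69--75.

\bibitem{JK} M. Jevti\'c and B. Karapetrovi\'c,
\emph{Generalized Hilbert matrices acting on spaces that are close to the
Hardy space $H^1$ and to the space $BMOA$},
Complex Anal. Oper. Theory \textbf{13} (2019).

\bibitem{M} N. Merch\'an,
\emph{Mean Lipschitz spaces and a generalized Hilbert operator},
arXiv:1707.08775.

\bibitem{Wi} H. Widom, \emph{Hankel matrices},
Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\bibitem{X} J. Xiao, \emph{Holomorphic $Q$ Classes},
Lecture Notes in Math. \textbf{1767}, Springer, 2001.

\bibitem{Z} K. Zhu, \emph{Analytic Besov spaces},
J. Math. Anal. Appl. \textbf{157} (1991), 318--336.

\end{thebibliography}

\end{document}
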